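# A short self-contained construction of residually finite Dehn monsters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko and Mongush constructed an infinite, finitely generated, recursively presented, residually finite group whose finite direct powers are all algorithmically finite. We give a short proof of the full theorem. A single formula for the relators replaces the construction by stages, and an elementary construction of a module replaces the appeal to the Golod–Shafarevich theorem. The proof uses only basic algebra and an effective list of the partial computable functions.

## 1. Introduction

A finitely generated group is *recursively presented* if the set of words representing the identity is computably enumerable (c.e.). It is *algorithmically finite* if no algorithm outputs an infinite sequence of words representing pairwise distinct elements. Neither notion depends on the finite generating set. In particular, elements of a direct power $G^n$ may be given as $n$-tuples of words. An infinite group with both properties is called a *Dehn monster*.

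**Theorem** (Klyachko–Mongush [KM]). *For every prime $p$ there is an infinite, finitely generated, recursively presented, residually finite group $G$ such that $G^n$ is algorithmically finite for every $n\ge1$. Moreover,*
$$G=H\ltimes N,\qquad N\cong\bigoplus_{i=1}^{\infty}\mathbb Z/p\mathbb Z .$$

### Previous work

Myasnikov and Osin [MO] constructed the first Dehn monsters and asked whether one can be residually finite. Khoussainov and Miasnikov [KhM] and, independently, Klyachko and Mongush [KM] answered this positively. Andrews and Ho [AH, §2] later adapted the construction of [KhM]. The proof in [KM] is the simplest proof of the full theorem that we know.

These constructions follow a common plan. Each program is assigned a strategy that watches its output and, at a suitable moment, adds relations identifying two of the outputs. The Golod–Shafarevich theorem [GS] is then quoted to show that the result is infinite. To handle direct powers, the strategies of [KM] also parse outputs as tuples and use degree thresholds depending on the length of the tuples.

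### What is new

We simplify both halves of this plan.

1. **The relators are given by one formula.** Formula (1) below discards the high-degree part of every computed polynomial. It involves no strategies, tuples or comparisons of outputs. It yields a property, Lemma 1, that holds for *all large* values of a parameter, and therefore for finitely many sequences at once. So direct powers need no provision in the construction. Nilpotency of the generators, imposed by separate relators in [KM] and [AH], follows from the same property.

2. **Infiniteness is proved directly.** We build a cyclic module with layers of dimension exactly $4^n$. The conclusion is an instance of the Golod–Shafarevich theorem, and the underlying count is theirs. The usual proofs of that theorem, including the short accounts [RR] and [AD], first derive a recursive inequality for the unknown dimensions of the algebra and then extract growth from it. Prescribing the dimensions reduces both steps to $\frac12+\frac14+\dots+\frac1{2^n}<1$.

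We keep three ideas from earlier work: the pigeonhole argument of [MO], the use of homogeneous relators and units $1+x$ from [G], [KhM] and [KM], and the triangular matrix group of [KM]. Forbidding all objects that have short descriptions is a familiar device in combinatorics on words (see [RU]), and (1) is in that spirit. No result of these papers is used in the proof.

## 2. The algebra

Let $T=\mathbb F_p\langle x_1,\dots,x_8\rangle$ be the free associative algebra with unity. For $f\in T$, write $[f]_m$ for its homogeneous component of degree $m$, and put $[f]_{\le k}=[f]_0+\dots+[f]_k$.

Fix an effective list $\varphi_1,\varphi_2,\dots$ of all partial computable functions from the positive integers to $T$. For $m\ge 1$, set
$$R_m=\bigl\{\,[\varphi_e(k)]_m \;:\; 1\le e\le k<m,\ \ \varphi_e(k)\text{ is defined}\,\bigr\}. \tag{1}$$
Let $I$ be the two-sided ideal generated by $\bigcup_m R_m$, and let $A=T/I$.

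The set $\bigcup_m R_m$ is c.e., and hence so is $I$. Counting the pairs $(e,k)$ gives $|R_m|\le\binom m2\le 2^m$.

**Lemma 1.** *Let $f_1,f_2,\dots$ be a computable sequence in $T$ with $[f_k]_{\le k}=0$ for every $k$. Then $f_k\in I$ for all large $k$.*

*Proof.* Choose $e$ such that $f_k=\varphi_e(k)$ for all $k$. If $k\ge e$, then each nonzero homogeneous component of $f_k$ has some degree $m>k$, and so lies in $R_m$. ∎

**Lemma 2.** *For every $\ell\ge1$, every computable sequence $u_1,u_2,\dots$ in $T^\ell$ has two terms $u_i,u_j$, with $i<j$, whose images in $A^\ell$ are equal.*

*Proof.* Given $k$, search for the first pair $i<j$ such that $[u_i]_{\le k}=[u_j]_{\le k}$ in every coordinate, and put $f_k=u_i-u_j$. The search ends because there are only finitely many polynomials of degree at most $k$. Lemma 1 applies to each of the $\ell$ coordinates of the computable sequence $(f_k)$. So for large $k$, all coordinates of $f_k$ lie in $I$. ∎

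**Lemma 3.** *The algebra $A$ is infinite.*

*Proof.* Starting from $M_0=\mathbb F_p$, we construct vector spaces $M_n$ and linear maps $x_1,\dots,x_8\colon M_{n-1}\to M_n$ such that, for every $n\ge1$,

* (a) $\dim M_n=4^n$ and $M_n=x_1M_{n-1}+\dots+x_8M_{n-1}$;
* (b) $rM_{n-m}=0$ whenever $1\le m\le n$ and $r\in R_m$.

Here monomials act by composing the maps. This construction need not be effective.

Suppose it has been carried out up to $M_{n-1}$. Let $W$ be the direct sum of eight copies of $M_{n-1}$, so that $\dim W=2\cdot4^n$. Provisionally, let $x_i\colon M_{n-1}\to W$ be the inclusion of the $i$-th copy. Each $r\in R_m$ with $1\le m\le n$ then defines a linear map $M_{n-m}\to W$. The images of all these maps span a subspace of dimension at most
$$\sum_{m=1}^n 2^m\,4^{n-m}=4^n\sum_{m=1}^n2^{-m}<4^n .$$
Enlarge this subspace to a subspace $U\subset W$ of dimension $4^n$. Put $M_n=W/U$, and compose each provisional map $x_i$ with the projection $W\to M_n$. Then (a) and (b) hold.

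Now $M=\bigoplus_{n\ge0}M_n$ is a left $T$-module. By (b), every relator annihilates $M$, so $M$ is an $A$-module. By (a), it is infinite and generated by the single vector $1\in M_0$. Hence $A$ is infinite. ∎

## 3. Proof of the theorem

Lemma 1, applied to $f_k=x_i^{k+1}$, shows that each $x_i$ is nilpotent in $A$. Fix a power $q>1$ of $p$ such that $x_i^q=0$ in $A$ for all $i$. Consider the following matrices over $A$:
$$s_i=\begin{pmatrix}1+x_i&0\\0&1\end{pmatrix}\quad(1\le i\le 8),\qquad t(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix}\quad(a\in A).$$
Since the characteristic is $p$, we have $s_i^q=t(a)^q=1$. Define
$$G=\langle s_1,\dots,s_8,\,t(1)\rangle\le \mathrm{GL}_2(A).$$

**The splitting and infiniteness.** We have
$$t(a)t(b)=t(a+b),\qquad s_i\,t(a)\,s_i^{-1}=t(a)\,t(x_ia).$$
Thus $\{a\in A: t(a)\in G\}$ is an additive subgroup that contains $1$ and is closed under left multiplication by each $x_i$. It is therefore all of $A$. By the same formulas, $N=t(A)$ is a normal subgroup of $G$.

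The subgroup $H=\langle s_1,\dots,s_8\rangle$ consists of diagonal matrices, so $H\cap N=1$ and $G=H\ltimes N$. By Lemma 3, $A$ is a countably infinite vector space over $\mathbb F_p$. Hence $N\cong(A,+)\cong\bigoplus_{i=1}^\infty\mathbb Z/p\mathbb Z$, and $G$ is infinite.

**Residual finiteness.** The relators are homogeneous, so $A=\bigoplus_{m\ge 0}A_m$ is graded, with each $A_m$ finite. The ideals $J_k=\bigoplus_{m>k}A_m$ have finite index and zero intersection. So the homomorphisms from $G$ to the finite groups $\mathrm{GL}_2(A/J_k)$ separate the elements of $G$.

**Recursive presentation.** Given a word $w$ in the nine generators and their inverses, replace each inverse letter $g^{-1}$ by $g^{q-1}$ and multiply the matrices over $T$. This computes a $2\times2$ matrix $\widetilde w$ over $T$ whose reduction modulo $I$ is the value of $w$ in $G$. Thus $w=1$ in $G$ if and only if the four entries of $\widetilde w-1$ lie in $I$. This condition is c.e. because $I$ is c.e.

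**Algorithmic finiteness of $G^n$.** The map $w\mapsto\widetilde w$ turns any computable sequence of $n$-tuples of words into a computable sequence in $T^{4n}$. By Lemma 2, two of its terms have the same image in $A^{4n}$. The corresponding tuples of words represent the same element of $G^n$.

This proves the theorem. ∎

## 4. A by-product

Because the relators make no reference to tuples, the factors of the direct product need not be equal. Write $T_p$ and $G_p$ for the free algebra and the group used above for the prime $p$.

**Corollary.** *For any primes $p_1,\dots,p_n$, distinct or not, the group $G_{p_1}\times\dots\times G_{p_n}$ is algorithmically finite.*

*Proof.* A computable sequence of tuples of words lifts to a computable sequence $(u_i)$ in $T_{p_1}^4\times\dots\times T_{p_n}^4$. For each $k$ there are still only finitely many truncations to degree at most $k$, so we can compute $f_k=u_i-u_j$ exactly as in Lemma 2. Apply Lemma 1 to each coordinate, with its own prime. For large $k$, every coordinate of $f_k$ lies in the corresponding ideal. The $i$-th and $j$-th tuples then represent the same element. ∎

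## References

[AD] D. Anick and W. Dicks, *A mnemonic for the graded-case Golod–Shafarevich inequality*, arXiv:1508.03231.

[AH] U. Andrews and M.-C. Ho, *Algorithmically finite, universal, and ∗-universal groups*, arXiv:2402.01882.

[G] E. S. Golod, *On nil-algebras and finitely approximable p-groups*, Izv. Akad. Nauk SSSR Ser. Mat. **28** (1964), 273–276.

[GS] E. S. Golod and I. R. Shafarevich, *On the class field tower*, Izv. Akad. Nauk SSSR Ser. Mat. **28** (1964), 261–272.

[KhM] B. Khoussainov and A. Miasnikov, *Finitely presented expansions of groups, semigroups, and algebras*, Trans. Amer. Math. Soc. **366** (2014), 1455–1474.

[KM] A. A. Klyachko and A. K. Mongush, *Residually finite algorithmically finite groups, their subgroups and direct products*, Math. Notes **98** (2015), 414–418; arXiv:1402.0887.

[MO] A. Myasnikov and D. Osin, *Algorithmically finite groups*, J. Pure Appl. Algebra **215** (2011), 2789–2796; arXiv:1012.1653.

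[RR] Alon Regev and Amitai Regev, *The Golod Shafarevich counter-example without Hilbert series*, arXiv:0901.1426.

[RU] A. Yu. Rumyantsev and M. A. Ushakov, *Forbidden substrings, Kolmogorov complexity and almost periodic sequences*, STACS 2006, Lecture Notes in Comput. Sci. **3884**, Springer, 2006, 396–407.
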